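\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact Relation between the Shift and the Width of the Absorption Band in Molecular Aggregates with L\'evy Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the Supplemental Material to a Comment on excitons with L\'evy disorder, Werpachowska argued from scaling and simulations that the blue-shift of the absorption band has the same origin as its exchange broadening. We prove an exact form of this connection, valid at every disorder strength and for any geometry. The excess $\Delta$ of oscillator strength on the blue side of the bare line is a universal average of the exponent with which the geometric-mean width of the band depends on the coupling $J$. For any connected aggregate of $N$ molecules with $\alpha$-stable disorder we obtain the sum rule $\int_0^\infty\Delta\,\dd J/J=(1/\alpha-1)\ln N$. For $\alpha<1$ the band is blue-shifted and broadened at every $J$. For $\alpha>1$ it is red-shifted on average over $J$, but some aggregates have a blue-shift at particular couplings. For weak heavy-tailed disorder, the fraction of oscillator strength below the bare band edge tends to $\alpha/(1+\alpha)$ in the chain and to $\alpha/2$ in two or more dimensions.
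\end{abstract}

\section{Introduction}

Eisfeld~\textit{et al.}~\cite{prl10} found that site disorder with stability index $\alpha<1$ broadens the absorption band of a J-aggregate and shifts it to the blue, whereas Gaussian disorder narrows it~\cite{knapp} and shifts it to the red. The Comment~\cite{comment} and its Supplemental Material~\cite{supp} traced both effects to the scaling theory of Ref.\,\cite{prb09}, in which a state covering $N^*$ sites feels the disorder $\sigma^*$, with
\begin{equation}
\label{eq:old}
\sigma^*=\sigma\,(N^*)^{(1-\alpha)/\alpha}\ ,\qquad N^*\sim(J/\sigma)^{\alpha/(1+\alpha)}\ .
\end{equation}
The argument for the shift is qualitative, and the scope of the theory was disputed. The Response~\cite{reply} showed numerically that at stronger disorder the half width at half maximum (HWHM) leaves the power law and has jumps. M\"obius~\textit{et al.}~\cite{moebius} then gave separate estimates for three disorder regimes. Exact spectra are available for Lorentzian disorder~\cite{lloyd} and for Gaussian white noise on a line~\cite{halperin}. We are not aware of an earlier exact relation between the shift and the width.

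We consider the Hamiltonian
\[
H=JK+V\ ,\qquad (Kf)(x)=\sum_y c_{xy}\,[f(x)-f(y)]\ ,\qquad (Vf)(x)=V_xf(x)\ ,
\]
where the couplings $c_{xy}=c_{yx}\ge0$ form a connected graph. The sites are either a finite set of size $N\ge2$, or the lattice $\Z^d$ with summable $c_{xy}=c(x-y)$. If all row sums of $c$ are equal, as on rings, tori and $\Z^d$, this is the usual Frenkel Hamiltonian with energies counted from the bare band edge. Otherwise $K$ includes site energies which keep the uniform state at zero energy; in an open chain they affect only the two ends. Unless stated otherwise, the $V_x$ are independent with $\E e^{-isV_x}=e^{-|\sigma s|^\alpha}$, $0<\alpha\le2$, and we use units in which $\sigma=1$.

Let $\mu_J$ be the disorder-averaged absorption spectrum for equal parallel transition dipoles, normalised to unit area. We characterise it by
\[
R=\mu_J(E<0)\ ,\qquad \Delta=\mu_J(E>0)-\mu_J(E<0)\ ,\qquad \ln w=\int\ln|E|\;\mu_J(\dd E)\ .
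\]
A blue-shift will mean $\Delta>0$, so it refers to the median of the band and not to its highest peak. The width $w$ is the geometric mean of the distance from the bare line. Unlike the HWHM, it remains meaningful when the band splits into many peaks. Our main result is
\begin{equation}
\label{eq:bode}
\Delta(J)=\frac{4}{\pi^2}\int_0^\infty\frac{\ln w(xJ)-\ln w(J)}{x^2-1}\,\dd x\ .
\end{equation}
In Secs.~\ref{sec:complex} and~\ref{sec:disp} we derive it by making the coupling complex. Sec.~\ref{sec:sum} gives the sum rule, and Secs.~\ref{sec:blue} and~\ref{sec:red} treat the sign of the shift. In Secs.~\ref{sec:walk} and~\ref{sec:universal} we calculate its weak-disorder limit.

\section{Absorption band at complex coupling}
\label{sec:complex}

We write the averaged expectation value in the bright state as $\langle A\rangle=\langle\one,A\one\rangle$, where $\one$ is the constant function. For a finite aggregate, the Hilbert space consists of square-integrable functions of the disorder and of a uniformly chosen site. For $\Z^d$ it consists of square-integrable functions of the disorder alone; $V$ multiplies by $V_0$, and hopping by $x$ translates the disorder by $x$. In both cases $\mu_J$ is the spectral measure of $H$ in the unit vector $\one$. Moreover $K\one=0$ and $0\le K\le2\kappa$, where $\kappa$ is the largest row sum of $c$.

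For $\Re j\ge0$ and $\Re\eta>0$ define
\begin{equation}
\label{eq:L}
\chi_j(s)=\big\langle e^{-s(jK+iV)}\big\rangle\ ,\qquad
L(j,\eta)=\int_0^\infty\big[e^{-s}-e^{-\eta s}\chi_j(s)\big]\frac{\dd s}{s}\ .
\end{equation}
Thus $L=\langle\log(jK+iV+\eta)\rangle$. Logarithms of dissipative operators were used for spectral averaging in Ref.\,\cite{gmn}. We need two properties of $L$, which hold for any disorder with $\E\ln(1+|V_x|)<\infty$, assumed stationary on $\Z^d$.

First, the semigroup in~\eqref{eq:L} is contractive, so Duhamel's formula gives
\begin{equation}
\label{eq:duhamel}
|\chi_j(s)|\le1\ ,\qquad|\chi_j(s)-\chi_{j'}(s)|\le2\kappa s\,|j-j'|\ .
\end{equation}
The logarithmic moment ensures $\int_0^1|1-\chi_0|\,\dd s/s<\infty$. Hence $L$ is holomorphic for $\Re j>0$, $\Re\eta>0$. At fixed $\eta$ it is Lipschitz in $j$ up to the imaginary axis, and it grows at most like $\ln|j|$.

Second, a contraction semigroup has a unitary dilation~\cite{nagy}. Therefore $\chi_j(s)=\int e^{-isE}\mu^{(j)}(\dd E)$ for some probability measure $\mu^{(j)}$, which equals $\mu_J$ when $j=iJ$. Frullani's integral yields
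\begin{equation}
\label{eq:log}
L(j,\eta)=\int\log(\eta+iE)\,\mu^{(j)}(\dd E)\ ,\qquad|\Im L|<\pi/2\ .
\end{equation}

For heavy-tailed stable disorder, $L$ can be continued across the imaginary $j$ axis. To show this we introduce the skewed strictly stable laws~\cite{zolotarev},
\begin{equation}
\label{eq:skew}
\E e^{-isV_x}=\exp\big(-s^\alpha e^{-i\alpha\vartheta}\big)\quad(s>0)\ ,\qquad r\equiv P(V_x<0)=\frac12+\frac{\vartheta}{\pi}\ .
\end{equation}
For $\alpha<2$ we allow $|\vartheta|<\vartheta_0=\pi\min(1,1/\alpha)-\pi/2$, which excludes only the extreme cases. For $\alpha=2$ we take $\vartheta=0$. The function~\eqref{eq:L} for this disorder is denoted by $L_\vartheta$.

We expand $\chi_j$ in powers of $K$ and average each path, as in the standard path representation of the Anderson model~\cite{carmona}. This gives $\chi_j(s)=\Psi(js,s^\alpha e^{-i\alpha\vartheta})$, where
\begin{equation}
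\label{eq:dyson}
\Psi(\zeta,\lambda)=\sum_{n\ge0}(-\zeta)^n\sum_{x_0,\dots,x_n}\pi_{x_0}K_{x_0x_1}\cdots K_{x_{n-1}x_n}\int_{T_n}\exp\Big(-\lambda\sum_xu(x)^\alpha\Big)\dd u\ .
\end{equation}
Here $\pi_{x_0}=1/N$ for a finite aggregate and $\pi_{x_0}=\delta_{x_00}$ on $\Z^d$. The simplex $T_n=\{u_i\ge0,\ \sum_{i=0}^nu_i=1\}$ has volume $1/n!$, and $u(x)=\sum_{i:\,x_i=x}u_i$. For $\Re\lambda>0$ the $n$th term is at most $(2\kappa|\zeta|)^n/n!$, so $\Psi$ is holomorphic there. Dominated convergence in~\eqref{eq:dyson} also shows that our $\mu_J$ on $\Z^d$ is the limit of the spectra of growing tori.

Every pair with $\Re\zeta\ge0$ and $|\arg\lambda|<\alpha\vartheta_0$ corresponds to one of the real disorders~\eqref{eq:skew}. By~\eqref{eq:duhamel}, such pairs satisfy $|\Psi|\le1$ and $|1-\Psi|\le2\kappa|\zeta|+|\lambda|$. For $j,\eta>0$, these bounds allow us to turn the integration ray in~\eqref{eq:L} to $\arg s=\vartheta$, with no contribution from the arcs at zero and infinity. The same rotation is familiar for a single stable variable~\cite{zolotarev}. Since $\int_0^\infty(e^{-se^{i\vartheta}}-e^{-s})\,\dd s/s=-i\vartheta$, we find
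\begin{equation}
\label{eq:rot}
L_0(je^{i\vartheta},\eta e^{i\vartheta})=L_\vartheta(j,\eta)+i\vartheta\ .
\end{equation}
Skewing the disorder is thus equivalent to rotating the coupling and the energy in the complex plane.

The right side of~\eqref{eq:rot} continues $L_0$ to the set $D_\vartheta=\{|\arg j-\vartheta|<\pi/2,\ |\arg\eta-\vartheta|<\pi/2\}$. Any two such sets have a connected intersection containing all positive $(j,\eta)$, where the continuations agree. Hence $L_0$ is holomorphic on $D=\bigcup_\vartheta D_\vartheta$, with $|\Im L_0|<\pi$. For $\alpha<2$ the range of $\vartheta$ is open, so $(iJe^{i\vartheta},\eta e^{i\vartheta})$ lies inside $D$ for all $J,\eta>0$. By continuity, Eq.~\eqref{eq:rot} holds also at $j=iJ$.

We shall use Vitali's theorem in the following form. If holomorphic functions on $D$, or on a sector around the positive axis, have uniformly bounded imaginary parts and converge for all positive arguments, then they converge locally uniformly, together with their derivatives.

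It remains to remove $\eta$. Let $X_t$ be the continuous-time random walk with jump rates $c_{xy}$ and initial distribution $\pi_{x_0}$. Let $\ell_t(x)$ be the time it spends at $x$ up to time $t$, and $n_t$ the number of sites visited. Put
\[
Z_t=\sum_x\ell_t(x)^\alpha\ ,\qquad U_t=t^{-\alpha}Z_t\ .
\]
The quantity $U_t^{1/\alpha}$ is the site-averaged disorder strength of Ref.\,\cite{supp}, with $|\varphi_x|^2$ replaced by $\ell_t(x)/t$. The value of $U_t$ lies between $1$ and $n_t^{1-\alpha}$. For $j>0$ and $\vartheta=0$ the Feynman--Kac formula gives $\chi_j(s)=\E\exp(-s^\alpha U_{js})$, and so $L_0(j,\eta)$ tends, as $\eta\downarrow0$, to
\begin{equation}
\label{eq:Lambda}
\Lambda(j)=\int_0^\infty\big[e^{-s}-\E\exp(-s^\alpha U_{js})\big]\frac{\dd s}{s}\ .
\end{equation}
For $\alpha\le1$ the integral converges at infinity because $U\ge1$. For $\alpha>1$ it does so because $n_t-1$ is dominated by a Poisson variable of mean $\kappa t$, whence $s^\alpha U_{js}\ge\text{const}\cdot s$ except with exponentially small probability. These bounds are uniform for bounded $j$. Thus $\Lambda(j)\to\Lambda(0)=\ln w_0$ as $j\downarrow0$, where $w_0=\exp\E\ln|V_x|$ is the monomer width.

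By Vitali's theorem, $L_0(j,\epsilon\eta)$ converges throughout $D$ as $\epsilon\downarrow0$. The limit is independent of $\eta$. It extends $\Lambda$ holomorphically to the sector $|\arg j|<\pi\min(1,1/\alpha)$, with $|\Im\Lambda|\le\pi$.

Now take $\alpha<2$, put $j=iJ$ in~\eqref{eq:rot} and let $\eta\downarrow0$. By~\eqref{eq:log}, the real part of $L_\vartheta$ decreases to $\ln w$. This limit is finite, so $\mu_J$ has no atom at zero, and the imaginary part tends to $\frac\pi2(1-2R)$. We conclude that \textit{for every $\alpha<2$, every $J>0$ and every allowed skewness,}
\begin{equation}
\label{eq:master}
\Lambda(Je^{i\pi r})=\ln w+i\pi(r-R)\ .
\end{equation}
In particular, $w$ and $R$ are real-analytic functions of $J/\sigma$. For symmetric disorder, $\Lambda(iJ)=\ln w+\frac{i\pi}{2}\Delta$.

\section{Dispersion relation between the shift and the width}
\label{sec:disp}

Ref.\,\cite{supp} explains the shift by the different amounts by which disorder spreads the bright and the dark states. The following statement needs no assumption about the eigenstates.

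\textit{Eq.~\eqref{eq:bode} holds for every $J>0$ and every aggregate in each of two cases: (i) symmetric stable disorder with $\alpha<2$; (ii) any disorder, correlated or not, which has a logarithmic moment, is stationary on $\Z^d$ and has the same distribution as $-V$, provided that the spectrum includes a homogeneous Lorentzian broadening $\eta>0$, however small.}

In case (i) let $F=\Lambda$, and in case (ii) let $F=L(\cdot,\eta)$. Convolution with a Lorentzian turns $\log(0^++iE)$ into $\log(\eta+iE)$. Hence $F(iJ)=\ln w+\frac{i\pi}{2}\Delta$ in both cases, and the symmetry of the disorder gives $F(\bar j)=\overline{F(j)}$. The function $F$ is holomorphic for $\Re j>0$, locally Lipschitz up to the axis away from $j=0$, and $O(1+|\ln|j||)$. In case (ii) this follows from~\eqref{eq:duhamel}. In case (i), $\Im\Lambda$ is bounded on a sector wider than the half-plane, so $|\Lambda'(j)|\le C/|j|$ for $\Re j\ge0$.

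We integrate $[F(j)-\ln w(J)]/(j^2+J^2)$ up the imaginary axis, passing to the right of $0$ and $\pm iJ$, and close the contour on the right. The large arc and the arc around zero do not contribute. Each half-circle around $\pm iJ$ contributes $i\pi\cdot\pi\Delta/4J$. On the axis the odd part of $F$ cancels, and Cauchy's theorem gives
\[
2\int_0^\infty\frac{\ln w(y)-\ln w(J)}{J^2-y^2}\,\dd y+\frac{\pi^2\Delta(J)}{2J}=0\ ,
\]
which is~\eqref{eq:bode}. This last step is Bode's gain--phase relation~\cite{bode}. Here the coupling plays the part of the frequency, the width that of the gain, and the shift that of the phase.

The function $(4/\pi^2)\ln x/(x^2-1)$ is a probability density on $(0,\infty)$. Therefore $\Delta$ is an average of the slopes of the chords of the log--log plot of $w$ against $J$. If $w$ increases with $J$, the shift is blue at all $J$; if $w$ decreases, it is red. For $\alpha\ne1$ we can use the first of Eqs.~\eqref{eq:old} to define an optical delocalisation number at any disorder strength, $N^*=(w/w_0)^{\alpha/(1-\alpha)}$. The shift is then exactly $(1-\alpha)/\alpha$ times the averaged exponent of $N^*(J)$.

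\section{Sum rule for the shift}
\label{sec:sum}

The calculations of Refs.\,\cite{prl10,supp,reply} concern finite chains, in which the scaling regime ends when $N^*$ reaches $N$. The whole crossover obeys an exact constraint. \textit{For any connected aggregate of $N$ molecules and any $0<\alpha\le2$,}
\begin{equation}
\label{eq:sum}
\int_0^\infty\Delta(J)\,\frac{\dd J}{J}=\Big(\frac1\alpha-1\Big)\ln N\ ,
\end{equation}
\textit{where the integral is understood as an improper one.} This is the counterpart of Bode's phase-area theorem~\cite{bode}.

For $\eta>0$, the function $\Im L_0(\cdot,\eta)$ is bounded, harmonic and odd under reflection in the real axis. It is therefore the Poisson integral of its boundary values. The Cauchy--Riemann equations give $\partial_jL_0=2\int_0^\infty\Delta\,jJ(j^2+J^2)^{-2}\dd J$ for $j>0$, with $\Delta$ taken for the broadened spectrum. We integrate over $j$ and let $\eta\downarrow0$ by bounded convergence. For all $\alpha\le2$, on finite and infinite aggregates,
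\begin{equation}
\label{eq:poisson}
\Lambda(j)-\Lambda(j')=\int_0^\infty\Delta(J)\Big[\frac{j^2}{j^2+J^2}-\frac{j'^2}{j'^2+J^2}\Big]\frac{\dd J}{J}=\int_{j'}^j\Delta(J)\frac{\dd J}{J}+\varrho(j)-\varrho(j')\ ,
\end{equation}
where
\[
\varrho(j)=\int_0^\infty\Delta(jx)\Big[\frac1{1+x^2}-1_{x<1}\Big]\frac{\dd x}{x}\ ,\qquad|\varrho|\le\ln2\ .
\]
As $J\to0$, $\mu_J$ tends to the distribution of $V_x$. As $J\to\infty$ in a finite connected aggregate, all oscillator strength goes to the lowest state, whose energy tends to $N^{-1}\sum_xV_x$. Both limits are symmetric and have no atom. Hence $\Delta$ and $\varrho$ vanish at both ends.

Finally, $U_t\to N^{1-\alpha}$ as $t\to\infty$ by the ergodic theorem, and $U_t$ always lies between $1$ and $N^{1-\alpha}$. Dominated convergence in~\eqref{eq:Lambda} gives
\[
\Lambda(\infty)-\Lambda(0)=\int_0^\infty\big[e^{-s^\alpha}-e^{-N^{1-\alpha}s^\alpha}\big]\frac{\dd s}{s}=\frac{1-\alpha}{\alpha}\ln N\ ,
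\]
which proves~\eqref{eq:sum}. For $\alpha=\frac12$ and $N=200$ the area is $\ln200$, whatever the arrangement of the molecules.

\section{Blue-shift and exchange broadening}
\label{sec:blue}

Ref.\,\cite{supp} observed broadening for $\alpha=\frac12$ at all simulated disorder strengths, and predicted a blue-shift for all $\alpha<1$. For our measures of the band, both statements hold without restriction. \textit{If $\alpha<1$, then on every aggregate $w$ is strictly increasing in $J$, and $\Delta(J)>0$ for all $J>0$.}

Let $S$ be the diagonal operator of independent positive stable variables with $\E e^{-sS_x}=e^{-s^\alpha}$. The Feynman--Kac formula gives $\E\exp(-s^\alpha U_{js})=\langle e^{-s(jK+S)}\rangle$. This is a version of Lloyd's substitution~\cite{lloyd} with a random width on each site. As $U\ge1$, the integrand of $\Lambda(j)-\Lambda(0)$ is non-negative. Inserting $1/s=\int_0^\infty e^{-ps}\dd p$, we get
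\[
\Lambda(j)-\Lambda(0)=\int_0^\infty\big\langle(S+p)^{-1}-(jK+S+p)^{-1}\big\rangle\dd p=\int_0^\infty\Big\langle v_p,\frac{jB_p}{1+jB_p}v_p\Big\rangle\dd p\ ,
\]
where $v_p=(S+p)^{-1/2}\one$ and $B_p=(S+p)^{-1/2}K(S+p)^{-1/2}\ge0$. By the spectral theorem, this equals $\int jb\,(1+jb)^{-1}\rho(\dd b)$ for a positive measure $\rho$ on $(0,\infty)$. The measure is not zero, since $B_pv_p=0$ would require $S_x$ to be the same on all sites. The integral is finite for $j>0$, so it represents $\Lambda(j)-\Lambda(0)$ on the whole cut plane. Eq.~\eqref{eq:master} now gives
\begin{equation}
\label{eq:bernstein}
\ln\frac{w}{w_0}=\int\frac{J^2b^2}{1+J^2b^2}\,\rho(\dd b)\ ,\qquad\Delta=\frac2\pi\int\frac{Jb}{1+J^2b^2}\,\rho(\dd b)\ ,
\end{equation}
and both claims follow.

Differentiating~\eqref{eq:bernstein} and using $2Jb\le1+J^2b^2$, we also obtain the pointwise bound
\[
0<\frac{\dd\ln w}{\dd\ln J}\le\frac\pi2\,\Delta(J)\ .
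\]
In a finite aggregate the total mass of $\rho$ is $(1/\alpha-1)\ln N$, so $N^*$ rises monotonically from $1$ to $N$. The jumps of the HWHM found in Ref.\,\cite{reply} have no counterpart in $w$. For skewed disorder the same representation gives $R<r$. For $\alpha=1$ we have $U=1$, so $\Lambda$ is constant and there is neither shift nor broadening, as in Lloyd's solution.

\section{Red-shift and its exceptions}
\label{sec:red}

For $\alpha>1$, Ref.\,\cite{supp} predicts a red-shift in the chain. We prove it for weak coupling and on average over the coupling, and then show that it is not a property of all aggregates at all couplings. In this section $1<\alpha\le2$.

A path with $n$ steps in~\eqref{eq:dyson} has $\sum_xu(x)^\alpha\ge(n+1)^{1-\alpha}$. For $n\ge1$ and $\eta\ge0$, the term of order $j^n$ in $L_0(j,\eta)$ is therefore bounded by
\[
\frac{(2\kappa|j|)^n}{\alpha\,n!}\,\Gamma(n/\alpha)\,(n+1)^{n(1-1/\alpha)}\le(C|j|)^n\ .
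\]
The series thus converges for small $|j|$, uniformly in $\eta$. With $\bar\kappa$ the mean row sum of $c$, its linear term gives
\begin{equation}
\label{eq:small}
\Delta(J)=\frac{2\bar\kappa J}{\pi}\,\Gamma\Big(1+\frac1\alpha\Big)\Big[1-\int_0^1\frac{\dd u}{(u^\alpha+(1-u)^\alpha)^{1/\alpha}}\Big]+O(J^3)\ .
\end{equation}
The bracket is negative, so \textit{the shift is red for small $J$ on every aggregate.} Furthermore, $U_t\le1$, with strict inequality after the first jump. Letting $j'\to0$ in~\eqref{eq:poisson}, we find that \textit{for every $j>0$}
\begin{equation}
\label{eq:redavg}
\int_0^\infty\Delta(J)\,\frac{j^2}{j^2+J^2}\,\frac{\dd J}{J}=\Lambda(j)-\Lambda(0)<0\ .
\end{equation}

Some averaging is necessary. \textit{For every $1<\alpha\le2$ there are finite aggregates with equal row sums for which $\Delta(1)$ is arbitrarily close to $+1$.}

To construct them, take a cluster of $n$ sites and $k$ dimers, and let $N=n+2k$ and $f=2k/N$. Couple every cluster site to every dimer site with strength $h/N$. Couple the cluster sites to each other with strength $M$, and the two sites of each dimer with the strength $M'$ which makes all row sums equal. As $M\to\infty$, also $M'\to\infty$. The resolvent of $H$ then converges to that of its compression to the states which are constant on the cluster and on each dimer.

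Let $a$ and $d_1,\dots,d_k$ be the corresponding unit vectors. The diagonal elements of the compression are $\bar V+hf$ and $W_i+h(1-f)$, where $\bar V$ and $W_i$ are the mean site energies of the cluster and of the dimers. The only off-diagonal elements join $a$ to the $d_i$ and equal $-h\sqrt{2n}/N$. For $\Im z>0$, the $aa$ element of the resolvent is therefore
\[
\Big[\bar V+hf-z-h^2f(1-f)\,\frac1k\sum_{i=1}^k\frac1{W_i+h(1-f)-z}\Big]^{-1}\ .
\]
Let $N\to\infty$ at fixed $f$. Since $\alpha>1$, we have $\bar V\to0$ in probability. The mean over dimers converges to the Stieltjes transform of a stable law. This transform is bounded in the upper half-plane, because the characteristic function is integrable.

Next put $z=h\zeta$, multiply by $h$ and let $h\to0$. The expression tends to $(f-\zeta)^{-1}$. Thus the averaged spectral measure of $a$, in units of $h$, tends to a point mass at $f>0$. The normalised bright state differs from $a$ by at most $\sqrt{2f}$ in norm. Choosing in turn $f$ small, $h$ small, $N$ large and $M$ large, we put an arbitrarily large fraction of the oscillator strength at $E>0$. By~\eqref{eq:sum}, this blue-shift is outweighed by a red-shift at other couplings.

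\section{Scaling of the site-averaged disorder}
\label{sec:walk}

We turn to infinite lattices. The estimate~\eqref{eq:old} assumes that a state is spread evenly over $N^*$ sites. Its exact replacement in~\eqref{eq:Lambda} is the long-time behaviour of $Z_t$. Let $\omega(k)=\sum_xc(x)(1-\cos k\cdot x)$ be the dispersion, $P_t=(2\pi)^{-d}\int e^{-t\omega(k)}\dd k$ the return probability, and $g(t)=\int_0^tP_s\,\dd s$. We treat two classes of lattices, using standard facts on regular variation~\cite{bgt}.

In class A, $d=1$ and $\omega$ is regularly varying at $k=0$ with index $m\in(1,2]$. Nearest-neighbour and dipolar ($|x|^{-3}$) chains have $m=2$, and couplings $|x|^{-1-m}$ give the indices $m<2$. We set $\beta=1+(\alpha-1)(1-1/m)$.

In class B, $g$ is slowly varying at infinity, and we set $\beta=1$. This class contains the chains with index $0<m\le1$. It also contains every lattice with $d\ge2$. Indeed, connectedness gives $\omega(k)\ge\text{const}\cdot|k|^2$ in the Brillouin zone, so $P_t\le C/t$ and $g(2t)-g(t)$ is bounded.

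\textit{In both classes, for $\alpha<2$, the mean $z(t)=\E Z_t$ is regularly varying with index $\beta$, and $Z_t/z(t)$ converges in distribution to a variable $Z_\infty\in(0,\infty)$.} Results of this kind for discrete-time walks go back to Kesten and Spitzer~\cite{ks}; see Ref.\,\cite{cerny} for the planar case. We include a proof for the continuous-time walks needed here. For $\alpha=1$ we have $Z_t=t$, so we assume $\alpha\ne1$.

We start with moment bounds, valid also for $\alpha=2$. The quantity $(Z_t/t)^{1/(\alpha-1)}$ is the power mean of order $\alpha-1$ of the numbers $\ell_t(x)$ with weights $\ell_t(x)/t$. It lies between the means of order $-1$ and $1$, which are $t/n_t$ and $\sum_x\ell_t(x)^2/t$. Now $\E\sum_x\ell_t(x)^2=2\int_0^t(t-s)P_s\,\dd s\le2tg(t)$. Also $\E n_t\le2t/g(t)$, since a site visited by time $t$ collects an expected occupation of at least $g(t)$ by time $2t$. Hence
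\begin{equation}
\label{eq:moments}
\E\big[Z_t/b(t)\big]^{\pm q}\le2\ ,\qquad b(t)=t\,g(t)^{\alpha-1}\ ,\qquad q=|\alpha-1|^{-1}\ .
\end{equation}
In particular $\frac12\le z/b\le2$. For $\alpha<2$ we have $q>1$, so $Z_t/b(t)$ is uniformly integrable. Since $g$ increases and $g(t)/t$ decreases, $b(t)/t^{\alpha_1}$ is non-decreasing, where $\alpha_1=\min(1,\alpha)$.

In class A, choose a length $a_t$ with $t\omega(1/a_t)\to1$; it is regularly varying with index $1/m$. Fix $m'\in(1,m)$. Potter's bounds and the positivity of $\omega$ away from zero give $t\omega(y/a_t)\ge\text{const}\cdot|y|^{m'}$ for $1\le|y|\le\pi a_t$ and large $t$. It follows that $P_t\sim C/a_t$, and then $b(t)\sim C't^\alpha a_t^{1-\alpha}$, which has index $\beta$.

The paths $X_{tu}/a_t$, $0\le u\le1$, converge in distribution to a symmetric $m$-stable process. Along any sequence $t\to\infty$ we may assume almost sure convergence in the Skorokhod topology~\cite{kallenberg}. Define
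\[
f_t(x)=\frac{a_t}{t}\,\ell_t(\lfloor a_tx\rfloor)\ ,\qquad M_t(y)=1_{|y|<\pi a_t}\int_0^1e^{iyX_{tu}/a_t}\dd u\ .
\]
Then $Z_t=t^\alpha a_t^{1-\alpha}\int f_t^\alpha$ and $\|f_t\|_2^2=\|M_t\|_2^2/2\pi$. The measures $f_t\,\dd x$ converge weakly to the occupation measure of the limiting process, and $M_t$ converges pointwise and boundedly to its Fourier transform $M_\infty$. Moreover,
\[
\E|M_t(y)|^2\le\min\Big(1,\frac{2}{t\omega(y/a_t)}\Big)\le C\min(1,|y|^{-m'})\ ,
\]
so $\E\|M_t-M_\infty\|_2^2\to0$. The limiting measure therefore has a density $f_\infty\in L^2$, and $\|f_t\|_2\to\|f_\infty\|_2$ almost surely along a subsequence. Together with weak convergence, this gives $f_t\to f_\infty$ in $L^2$. The supports stay bounded and $\alpha\le2$, so $\int f_t^\alpha\to\int f_\infty^\alpha$. Uniform integrability completes the proof, with $Z_\infty=\int f_\infty^\alpha/\E\int f_\infty^\alpha$.

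In class B, split the interval $[0,nt]$ into $n$ blocks of length $t$. The functionals $Z^{(1)},\dots,Z^{(n)}$ of the separate blocks are independent copies of $Z_t$. Let $\ell'$ be the occupation time of one block and $\ell$ that of all earlier blocks. Slow variation gives
\[
\E\sum_x\ell(x)\ell'(x)\le\int_0^{nt}sP_s\,\dd s=o\big(tg(t)\big)\ ,
\]
because $\int_0^TsP_s\,\dd s\le\epsilon Tg(T)+T[g(T)-g(\epsilon T)]$ for every $\epsilon\in(0,1)$. We use the elementary inequality $|(\ell+\ell')^\alpha-\ell^\alpha-\ell'^\alpha|\le4(\ell\ell')^{\alpha/2}$, followed by H\"older's inequality. The mean absolute error made in adding one block is then at most
\[
4\Big(\E\sum_x\ell(x)\ell'(x)\Big)^{\alpha/2}\big(\E n_{nt}\big)^{1-\alpha/2}=o\big(b(t)\big)\ .
\]
Hence $\E|Z_{nt}-\sum_iZ^{(i)}|=o(z(t))$ for each $n$. It follows that $z(nt)/z(t)\to n$, and as $z$ is monotone, it is regularly varying with index $1$. By~\eqref{eq:moments}, the law of large numbers for $\sum_iZ^{(i)}/nz(t)$ holds in $L^1$ uniformly in $t$. Letting first $t$ and then $n$ tend to infinity, we obtain $Z_\infty=1$.

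\section{Universality of the shift at weak disorder}
\label{sec:universal}

Ref.\,\cite{supp} obtains the scaling of the band position by fitting numerical data. We now calculate the limiting asymmetry of the band exactly. Let $\nu=\alpha/\beta$. \textit{On any lattice of class A or B, for $\alpha<2$ and any allowed skewness,}
\begin{equation}
\label{eq:limit}
R\to\nu\,r\ ,\qquad\frac{\partial\ln w}{\partial\ln\sigma}\to\nu\qquad\text{as }\sigma/J\to0\ .
\end{equation}
The red fraction of the band is thus the red fraction of the monomer multiplied by the linewidth exponent. For symmetric disorder the limits are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcc}
\hline
Lattice & Weight below the edge & Blue excess $\Delta$\\
\hline
Nearest-neighbour or dipolar chain & $\frac{\alpha}{1+\alpha}$ & $\frac{1-\alpha}{1+\alpha}$\\
Chain with $c(x)=|x|^{-1-m}$, $1<m<2$ & $\frac{\alpha m}{2[1+\alpha(m-1)]}$ & $\frac{1-\alpha}{1+\alpha(m-1)}$\\
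Any lattice with $d\ge2$ & $\frac\alpha2$ & $1-\alpha$\\
\hline
\end{tabular}
\end{center}
In the chain with $\alpha=\frac12$, two thirds of the absorption lies above the bare edge in this limit.

To prove~\eqref{eq:limit}, define $t_J$ by $z(t_J)=J^\alpha$. It is regularly varying in $J$ with index $\nu$. The substitution $s=\tau t_J/J$ in~\eqref{eq:Lambda} gives
\begin{equation}
\label{eq:scaled}
\Lambda(J)-\ln\frac{J}{t_J}=\int_0^\infty\Big[e^{-\tau}-\E\exp\Big(-\frac{Z_{\tau t_J}}{z(t_J)}\Big)\Big]\frac{\dd\tau}{\tau}\ .
\end{equation}
By~\eqref{eq:moments} and the monotonicity of $b(t)/t^{\alpha_1}$, the expectation differs from $1$ by at most $C\tau^{\alpha_1}$ for $\tau\le1$. For $\tau\ge1$ it is at most $C\tau^{-q\alpha_1}$. Both bounds are uniform in $J$. (For $\alpha=1$ they are immediate, with $q=1$.) By Sec.~\ref{sec:walk}, the expectation converges to $\E\exp(-\tau^\beta Z_\infty)$. The right side of~\eqref{eq:scaled} therefore tends to a finite constant, and
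\[
\Lambda(Jj)-\Lambda(J)\to(1-\nu)\log j\qquad(J\to\infty)
\]
for all $j>0$. Vitali's theorem extends this limit, with its derivative, to the whole sector. At $j=e^{i\pi r}$, Eq.~\eqref{eq:master} gives
\[
r-R\to(1-\nu)r\ ,\qquad\frac{\dd\ln w}{\dd\ln J}\to1-\nu\ ,\qquad w\sim\text{const}\cdot\frac{J}{t_J}\ .
\]
Since $w/\sigma$ depends only on $J/\sigma$, this proves~\eqref{eq:limit}. For the nearest-neighbour chain, $w\sim\text{const}\cdot J(\sigma/J)^{2\alpha/(1+\alpha)}$, with the exponent predicted for the HWHM in Refs.\,\cite{prl10,supp}.

We can also find the size of the displacement. \textit{On these lattices, for symmetric disorder with $\alpha<2$, $\alpha\ne1$ and small $\sigma/J$, the median of the band has the sign of $1-\alpha$, and its modulus lies between two positive constant multiples of $w$.}

Take any sequences $J\to\infty$ and $y\to0^+$. The functions $L_0(Jj,y\eta J/t_J)-\Lambda(Jj)$ are holomorphic on $D$ with uniformly bounded imaginary parts. For $j,\eta>0$ they equal
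\[
\int_0^\infty\big(1-e^{-y\eta\tau}\big)\,\E\exp\Big(-\frac{Z_{j\tau t_J}}{j^\alpha z(t_J)}\Big)\frac{\dd\tau}{\tau}\ ,
\]
which tends to zero by the bounds above. By Vitali's theorem they also tend to zero at $(j,\eta)=(i,1)$. Taking the real part, we get
\begin{equation}
\label{eq:anti}
\lim_{y\to0}\ \limsup_{J\to\infty}\int\ln\Big(1+\frac{y^2w^2}{E^2}\Big)\mu_J(\dd E)=0\ .
\end{equation}
Hence the interval $|E|\le yw$ carries little weight when $y$ is small. Since $R\to\nu/2$, and $1-\nu$ has the sign of $1-\alpha$, the median lies outside this interval on the stated side.

Eq.~\eqref{eq:anti} also bounds the mean of the negative part of $\ln(|E|/w)$. By the definition of $w$, the positive part has the same mean, and Markov's inequality gives the upper bound on the median. The same two estimates show that the distance between the quantiles $\delta$ and $1-\delta$ is of order $w$ for each fixed $0<\delta<\min(\nu/2,1-\nu/2)$. So $w$ measures the spread of the band as well as its distance from the bare edge.

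For Gaussian disorder the sector reduces to a half-plane, and we obtain less. The right side of~\eqref{eq:scaled} is still bounded, so $\Lambda(J)/\ln J\to1-\nu$. Eq.~\eqref{eq:poisson} then gives
\[
\frac1{\ln J}\int_1^J\Delta(J')\frac{\dd J'}{J'}\to1-\nu\ ,
\]
which equals $-\frac13$ for the nearest-neighbour chain.

\section{Conclusions}

We conclude that the shift and the exchange narrowing or broadening of the absorption band are the imaginary and real parts of one analytic function of the coupling. This makes the connection proposed in Ref.\,\cite{supp} exact, and extends it beyond the chain and beyond the scaling regime. The derivation includes outliers of all sizes, so it does not require separating chain segmentation from localisation in potential wells. It yields the geometry-independent sum rule~\eqref{eq:sum}, the blue-shift at every disorder strength for $\alpha<1$, and the universal weights~\eqref{eq:limit}.

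Some questions remain open. For $1<\alpha<2$ on the lattices of Sec.~\ref{sec:walk}, we have proved a red-shift at small and at large $J/\sigma$, and on average. By analyticity, $\Delta$ can change sign only finitely often in between, but we have not excluded such changes. The example of Sec.~\ref{sec:red} shows that a proof would have to use the geometry of the lattice. For $\alpha=2$, the weak-disorder weight is established only as a logarithmic average. Finally, our results concern the median and the geometric-mean width; they do not determine the position of the highest peak or the distribution of participation ratios.

\end{document}
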